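\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Ball{{\mathbb B}}
\newcommand\cH{{\mathcal H}}
\newcommand\cB{{\mathcal B}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Vol{\operatorname{Vol}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}

\title{On $L_2$-cohomology of complex manifolds with a taming symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Gromov, the harmonic $L_2$ forms of a complete $d$-bounded K\"ahler manifold lie in the middle degree. Hind and Tomassini showed that this fails in degree one for almost K\"ahler manifolds. They left open the case of an integrable complex structure tamed by the symplectic form. We prove that every strictly pseudoconvex domain of complex dimension $n\geq 3$ carries a $d$-bounded taming symplectic form whose metric is complete and has infinite dimensional first $L_2$-cohomology. For $n\geq4$ we obtain this in all degrees $1,\dots,2n-1$ at once. On the other hand, we prove that Gromov's theorem holds for tamed complex surfaces, and in every dimension if the taming form is bounded. Finally, we answer the question of Hind and Tomassini on comparable K\"ahler metrics in the negative for every $n\geq2$, even for bounded taming forms.
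\end{abstract}

\maketitle

\section{Introduction}
A symplectic form $\omega$ on a complex manifold $(X,J)$ tames $J$ if its $(1,1)$-part is positive. It then defines the Hermitian metric $g(\cdot,\cdot)=\frac12(\omega(\cdot,J\cdot)-\omega(J\cdot,\cdot))$, called Hermitian-symplectic in \cite{ST}. This paper studies the $L_2$-cohomology of $g$ when $g$ is complete and $\omega$ is $d$-bounded, that is, $\omega$ has a bounded primitive. We call such forms {\em admissible}. Throughout, $n$ is the complex dimension and $\cH^k_2$ is the space of harmonic $L_2$ forms of degree $k$.

In \cite{G} Gromov proved that for an admissible K\"ahler form the Laplacian has a positive lower bound in every degree $k\neq n$. In particular $\cH^k_2=\{0\}$ for $k\neq n$. For the Bergman metric of a strictly pseudoconvex domain this vanishing is due to Donnelly and Fefferman \cite{DF}. Hind and Tomassini \cite{HT} showed that the theorem fails without integrability: starting from fillable contact manifolds, they built complete $d$-bounded almost K\"ahler manifolds with $\dim\cH^1_2=\infty$. Vanishing theorems for almost K\"ahler manifolds under additional hypotheses were later obtained in \cite{H,HTZ,TZ}. On the complex side, non-K\"ahler versions of Gromov's hyperbolicity have been studied by Marouani \cite{M1,M2,M3} and Khelifati \cite{Kh}. In particular, \cite{M1} extends the spectral gap to K\"ahler metrics with bounded $(\del+\delbar)$-potentials on universal covers.

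Hind and Tomassini asked whether the metric of an admissible form on a complex manifold is always uniformly comparable to a complete $d$-bounded K\"ahler metric. They pointed out that a version of their theorem with $J$ integrable and $\omega$ taming would give a negative answer.

We prove that version, and we prove it in higher degrees as well. Every strictly pseudoconvex domain of dimension $n\geq3$, for instance the unit ball with its standard complex structure, has an admissible form with $\dim\cH^1_2=\infty$. If $n\geq4$, a single admissible form satisfies
$$
\dim\cH^k_2=\infty\qquad\hbox{for all }1\leq k\leq 2n-1
$$
(Theorem \ref{main}). The vanishing fails even in degrees $0$ and $2n$: if $n\geq3$, any admissible form can be replaced by one whose metric has finite volume (Theorem \ref{volume}). The construction in \cite{HT} fixes $\omega$ and stretches $J$. Here $J$ is fixed, and we corrugate the primitive of $\omega$ until $g$ is close to a Hermitian form of rank at most three. The corrugations are those of Nash and Kuiper \cite{N,Ku}, in the form used by Lewicka and Pakzad \cite{LP} for the Monge--Amp\`ere equation.

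We then show that neither the restriction $n\geq3$ nor the degeneration of $g$ relative to $\omega$ can be avoided. Gromov's theorem, including the spectral gap, holds for every admissible form on a complex surface. It also holds in every dimension if $\omega$ itself is bounded with respect to $g$, however large the bound (Theorem \ref{vanishing}). The proof of the second statement builds on Cavalcanti's Hodge theory for SKT manifolds \cite{C}. Hence an integrable counterpart of the theorem of Hind and Tomassini exists exactly when $n\geq3$. Their question nevertheless has a negative answer for all $n\geq2$, even for bounded $\omega$, because of an obstruction from potential theory (Proposition \ref{question}).

Section 2 fixes notation and gives criteria for the vanishing and non-vanishing of $\cH^k_2$. The examples are constructed in Section 3. Section 4 contains the vanishing theorem and the answer to the question of \cite{HT}.

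These results decide whether $\cH^k_2$ can be non-zero for every pair $(n,k)$, except $(3,2)$ and its dual $(3,4)$. In that case we show that the spectral gap can fail, but we do not settle the following.

\medskip
\noindent{\bf Question.} {\em Is $\cH^2_2=\{0\}$ for every admissible form on a complex threefold?}

\section{Preliminaries}
Let $(X,J)$ be a connected complex manifold of dimension $n$. We let $J$ act on $1$-forms by $J\gamma=-\gamma\circ J$, so that $Jdx=dy$ on $\C$. A positive $(1,1)$-form $F$ defines the metric $g=F(\cdot,J\cdot)$, with volume form $\Vol=F^n/n!$. For a real $1$-form $\gamma$, the $(1,1)$-form $\gamma\wedge J\gamma$ is non-negative of rank at most one, and
\begin{equation}\label{norm}
|\gamma|_g\leq1\quad\Longleftrightarrow\quad\gamma\wedge J\gamma\leq F.
\end{equation}

\begin{definition}
A real $2$-form $\omega$ on $X$ is {\em admissible} if $F=\omega^{1,1}$ is positive, the metric $g$ of $F$ is complete, and $\omega=d\beta$ for a smooth $1$-form $\beta$ with $\|\beta\|_\infty=\sup_X|\beta|_g<\infty$.
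\end{definition}

An admissible form is symplectic and tames $J$. These are exactly the hypotheses of the question in \cite{HT}; no bound on $|\omega|_g$ is imposed.

We recall some standard facts (see \cite[\S1.1]{G}). A Riemannian metric is complete if and only if there is a smooth proper function $\rho$ with $|d\rho|\leq1$. In that case there are compactly supported cut-off functions $\chi_j\nearrow1$ with $\sup|d\chi_j|\to0$. The Laplacian $\Delta=dd^*+d^*d$ is then essentially self-adjoint on the space $\Omega^k_c$ of smooth compactly supported $k$-forms, and the Hilbert space of square integrable $k$-forms splits orthogonally as
\begin{equation}\label{hodge}
\cH^k_2\oplus\cB^k\oplus\overline{d^*\Omega^{k+1}_c},\qquad\hbox{where}\quad\cB^k=\overline{d\Omega^{k-1}_c}.
\end{equation}
The closed forms are those in the first two summands. So $\cH^k_2$ is isomorphic to the reduced $L_2$-cohomology $L_2H^k(X;\R)$, which does not change when $g$ is replaced by a uniformly comparable metric. The Hodge star commutes with $\Delta$ and exchanges the degrees $k$ and $2n-k$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L_2$ norm and inner product.

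\begin{lemma}\label{pairing}
Let $g$ be complete. Let $\alpha_j$ and $\eta_j$, $j\geq1$, be closed $L_2$ forms of degrees $k$ and $2n-k$ with $\int_X\alpha_i\wedge\eta_j=\delta_{ij}$. Then $\cH^k_2$ and $\cH^{2n-k}_2$ are infinite dimensional.
\end{lemma}
\begin{proof}
By Stokes' theorem and continuity, the functionals $\int_X\cdot\wedge\eta_j$ vanish on $\cB^k$. By \eqref{hodge}, the harmonic parts of the $\alpha_j$ are therefore linearly independent.
\end{proof}

\begin{lemma}\label{gap}
Let $g$ be complete. Suppose that for $0\leq k\leq n-1$,
\begin{equation}\label{Ek}
\dist(\xi,\cB^k)\leq C\|d\xi\|\qquad\hbox{for all }\xi\in\Omega^k_c.
\end{equation}
Then $\Delta\geq C^{-2}$ on $k$-forms for every $k\neq n$.
\end{lemma}
\begin{proof}
We may assume $k\leq n-1$. Let $\xi\in\Omega^k_c$ and $\zeta\in\Omega^{k-1}_c$. Since $d^*\xi$ is orthogonal to $\cB^{k-1}$,
$$
|\langle\xi,d\zeta\rangle|=|\langle d^*\xi,\zeta\rangle|\leq\|d^*\xi\|\dist(\zeta,\cB^{k-1})\leq C\|d^*\xi\|\,\|d\zeta\|.
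$$
So the projection of $\xi$ to $\cB^k$ has norm at most $C\|d^*\xi\|$. Together with \eqref{Ek} this gives $\|\xi\|^2\leq C^2(\|d\xi\|^2+\|d^*\xi\|^2)$.
\end{proof}

\section{$L_2$-cohomology and pseudoconvex domains}
By a {\em strictly pseudoconvex domain} we mean a relatively compact domain $X=\{r<0\}$ in a Stein manifold $Z$, where $r$ is smooth and strictly plurisubharmonic near $\overline X$ and $dr\neq0$ on $\del X$. Set
$$
\kappa=dJdr,\qquad\rho=-\log(-r),\qquad\beta_0=Jd\rho.
$$
Then $\kappa$ is positive on $\overline X$, the function $\rho$ is proper and bounded below, and
\begin{equation}\label{omega0}
\omega_0:=d\beta_0=d\rho\wedge Jd\rho+e^\rho\kappa.
\end{equation}
By \eqref{norm}, the metric $g_0$ of $\omega_0$ satisfies $|d\rho|=|\beta_0|\leq1$. Thus $\omega_0$ is an admissible K\"ahler form. Our examples are modifications of it.

\begin{theorem}\label{main}
Every strictly pseudoconvex domain $X$ of dimension $n\geq3$ carries an admissible form with the following properties.
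\begin{itemize}
\item[i)] If $n\geq4$, then $\dim\cH^k_2=\infty$ for all $1\leq k\leq2n-1$.
\item[ii)] If $n=3$, then $\dim\cH^k_2=\infty$ for $k=1,3,5$, and $0$ lies in the spectrum of $\Delta$ in degrees $2$ and $4$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{volume}
If a complex manifold of dimension $n\geq3$ carries an admissible form, then it carries one whose metric has finite volume. For this form, $\cH^0_2$ and $\cH^{2n}_2$ are non-zero.
\end{theorem}

\begin{rem}
On the ball the range of degrees in Theorem \ref{main} i) cannot be enlarged. Indeed, suppose that a complete metric has finite volume and that $du$ is in $L_2$. The truncations of $u$ are in $L_2$, so $du\in\cB^1$. Hence $\cH^0_2$ and $\cH^1_2$ cannot both be non-zero when $H^1(X;\R)=\{0\}$.
\end{rem}

Both theorems rest on the next lemma. It says that, modulo $(1,1)$-parts of exact forms, almost all of a positive form can be absorbed into a form of rank one. It is a Hermitian version of the corrugation step in \cite{LP}.

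\begin{lemma}\label{corrugation}
Let $R$ be a positive $(1,1)$-form and $\gamma_0$ a real $1$-form on a complex manifold $Y$, not necessarily connected. Let $\chi:Y\to[0,1]$ and $\varepsilon:Y\to(0,1)$ be smooth. Then there are a smooth function $v$ and a smooth $1$-form $b$, supported in $\supp\chi$, such that $\gamma=\gamma_0+dv$ satisfies
$$
\gamma_0\wedge J\gamma_0+R+(db)^{1,1}=\gamma\wedge J\gamma+E,
$$
where
\begin{itemize}
\item[i)] $E\geq\frac{\varepsilon}{2}R\geq b\wedge Jb$ on $Y$, and $E\leq2\varepsilon R$ on $\{\chi=1\}$;
\item[ii)] $|v|\leq\varepsilon$ and $|dv|_R\leq M$, for a continuous function $M$ depending only on $R$.
\end{itemize}
\end{lemma}
\begin{proof}
The real $(1,1)$-forms on the vector space $\C^n$ have a basis of elements $d\ell\wedge Jd\ell$, with $\ell$ real linear. The sum of such a basis is positive definite. Given $y\in Y$, we can therefore choose holomorphic coordinates in which this sum equals $R(y)$. The coefficients of $R$ in the basis are then positive near $y$. Using functions whose squares form a partition of unity, we get
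$$
R=\sum_{j\geq1}c_j^2\,d\ell_j\wedge Jd\ell_j.
$$
Here the $c_j$ are smooth, their supports are compact and locally finite, and $\ell_j$ is a smooth function defined near $\supp c_j$.

Put $a_j=\chi\sqrt{1-\varepsilon}\,c_j$. For large numbers $N_j$, define inductively
\begin{gather*}
v_j=\frac{\sqrt2\,a_j}{N_j}\sin(N_j\ell_j),\qquad\gamma_j=\gamma_{j-1}+dv_j,\\
b_j=2v_jJ\gamma_{j-1}+\frac{a_j^2}{2N_j}\sin(2N_j\ell_j)\,Jd\ell_j.
\end{gather*}
Fix $N_1,\dots,N_{j-1}$ and let $N_j\to\infty$. Then, with uniform errors supported in $\supp a_j$,
\begin{align*}
dv_j&=\sqrt2\,a_j\cos(N_j\ell_j)\,d\ell_j+O(N_j^{-1}),\\
dv_j\wedge Jdv_j&=a_j^2\big(1+\cos(2N_j\ell_j)\big)\,d\ell_j\wedge Jd\ell_j+O(N_j^{-1}),\\
db_j&=2\,dv_j\wedge J\gamma_{j-1}+a_j^2\cos(2N_j\ell_j)\,d\ell_j\wedge Jd\ell_j+O(N_j^{-1}).
\end{align*}
We have $2(dv_j\wedge J\gamma_{j-1})^{1,1}=dv_j\wedge J\gamma_{j-1}+\gamma_{j-1}\wedge Jdv_j$. Hence
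\begin{equation}\label{step}
\gamma_j\wedge J\gamma_j=\gamma_{j-1}\wedge J\gamma_{j-1}+a_j^2\,d\ell_j\wedge Jd\ell_j+(db_j)^{1,1}+e_j,
\end{equation}
where $e_j$, like $v_j$ and $b_j$, is $O(N_j^{-1})$ and is supported in $\supp a_j$.

The sums $v=\sum v_j$, $b=\sum b_j$ and $e=\sum e_j$ are locally finite. Since $\varepsilon$ has a positive minimum on each $\supp a_j$, we can choose the $N_j$ one after another so that
$$
|v|\leq\varepsilon,\quad|b|_R^2\leq\frac\varepsilon2,\quad-\frac\varepsilon2R\leq e\leq\frac\varepsilon2R,\quad|dv|_R\leq M:=1+\sqrt2\sum_j|c_j|\,|d\ell_j|_R.
$$
Summing \eqref{step} gives $E=\big(1-\chi^2(1-\varepsilon)\big)R-e$, and i) follows.
\end{proof}

We combine this lemma with an elementary estimate. Let $A$ be a $(1,1)$-form of rank at most $m$, with $0\leq A\leq KR$. Diagonalizing $A$ with respect to $R$, we see that for $0<\varepsilon<1$,
\begin{equation}\label{rank}
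0<F\leq A+2\varepsilon R\quad\Longrightarrow\quad F^n\leq(K+2)^m(2\varepsilon)^{n-m}R^n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{volume}]
Let $\omega_1=d\beta_1$ be admissible, with $\beta_1$ bounded. Choose a smooth proper function $\rho_1$ and a constant $c>0$ such that $d\rho_1$ and $\gamma_0=c\beta_1$ have norm at most $\frac12$. By \eqref{norm},
$$
R=\omega_1^{1,1}-d\rho_1\wedge Jd\rho_1-\gamma_0\wedge J\gamma_0
$$
is positive. Apply Lemma \ref{corrugation} with $\chi=1$, and set $\beta=c^{-1}\gamma+b$. Then $\omega=d\beta=\omega_1+db$ has $(1,1)$-part
$$
F=A+E,\qquad A=d\rho_1\wedge Jd\rho_1+\gamma\wedge J\gamma.
$$
This form is positive. By \eqref{norm}, the forms $d\rho_1$, $\gamma$ and $b$ have norm at most $1$ in its metric. So $\omega$ is admissible. The form $A$ has rank at most two, and it is locally bounded independently of $\varepsilon$. Since $n\geq3$, \eqref{rank} gives $F^n\leq K\varepsilon R^n$ for a continuous function $K$ independent of $\varepsilon$. It remains to choose the function $\varepsilon$ so that $\int K\varepsilon R^n<\infty$.
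\end{proof}

We return to a strictly pseudoconvex domain $X$. The forms $\alpha$ and $\eta$ to be used in Lemma \ref{pairing} will be Thom forms of two submanifolds whose boundaries are linked in $\del X$. The second one is square integrable without any change of metric.

\begin{lemma}\label{link}
Let $1\leq k\leq n-1$ and $p\in\del X$. Let $t=(t_1,\dots,t_k)$ be smooth on a neighbourhood $U$ of $p$ in $Z$, with $t(p)=0$ and $dt_1\wedge\dots\wedge dt_k\wedge dr\neq0$ at $p$. For every small $s>0$ there is a smooth closed $(2n-k)$-form $\eta$ on $\overline X$, with compact support in $U\cap\overline X$, such that
\begin{itemize}
\item[i)] $|t|\geq4s$ on $\del X\cap\supp\eta$;
\item[ii)] $\int_Xt^*\mu\wedge\eta=1$ for every $k$-form $\mu$ on $\R^k$ of integral one supported in $\{|t|<s\}$;
\item[iii)] $\eta$ is in $L_2$ with respect to $g_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose real coordinates $(t,y,r)$ centred at $p$, and let
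$$
\Psi=(y,\,|t|^2-r-17s^2)\in\R^{2n-k}.
$$
Let $\nu$ be a form of top degree on $\R^{2n-k}$, of integral one, supported in $\{|\Psi|<s^2\}$. On the part of $\supp\Psi^*\nu$ where $r\leq0$ we have
$$
|y|\leq s^2,\qquad16s^2\leq|t|^2+|r|\leq18s^2.
$$
So, for small $s$, the form $\eta=\pm\Psi^*\nu$ extends by zero to $\overline X$ and satisfies i). The pair $(t,\Psi)$ is a coordinate system, and $r<0$ on $\{|t|<s,\ |\Psi|<s^2\}$. This gives ii) for the right choice of sign.

Since $d\rho=e^\rho dr$, formula \eqref{omega0} gives $\omega_0\geq e^\rho\kappa$ and $\omega_0^n\leq Ce^{(n+1)\rho}\kappa^n$. Hence $|\eta|^2_{g_0}\,\omega_0^n\leq C'e^{(k+1-n)\rho}\kappa^n$, which is integrable.
\end{proof}

\begin{lemma}\label{local}
Let $n\geq3$, $1\leq k\leq n-1$ and $N>0$, and let $U\subset Z$ be an open set meeting $\del X$. There are smooth forms $b$, $\alpha$, $\eta$ on $X$, of degrees $1$, $k$, $2n-k$ and vanishing outside a compact subset of $U$, such that $F=(\omega_0+db)^{1,1}$ is positive,
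\begin{equation}\label{lower}
F\geq d\rho\wedge Jd\rho+b\wedge Jb,\qquad d\alpha=0,\qquad\int_X\alpha\wedge\eta=1,
\end{equation}
and the following holds in the metric of $F$.
\begin{itemize}
\item[i)] If $(n,k)\neq(3,2)$, then $\eta$ is closed, and $\alpha$ and $\eta$ are in $L_2$.
\item[ii)] If $(n,k)=(3,2)$, then $\alpha$ and $\eta$ have compact support in $X$, and $\|\alpha\|\,\|d\eta\|\leq1/N$.
\end{itemize}
\end{lemma}
\begin{proof}
i) Put $(l,m)=(1,2)$ if $k\leq n-2$. Otherwise $k=n-1\geq3$, and we put $(l,m)=(3,3)$. In both cases
\begin{equation}\label{count}
l\leq k\qquad\hbox{and}\qquad(n-m)-(k-l)\geq1.
\end{equation}

We may assume that $U$ is a small ball, relatively compact in a holomorphic chart $z$ centred at a point of $\del X$. Choose a regular point $p\in U\cap\del X$ of the restriction of $|z|^2$ to $\del X$, and let $t_1=|z|^2-|z(p)|^2$. Then $dt_1\wedge dr\neq0$ at $p$. Choose real affine functions $t_2,\dots,t_k$ so that $t=(t_1,\dots,t_k)$ satisfies the hypotheses of Lemma \ref{link}. If $l=3$, we do this with $t_2+it_3$ holomorphic, by taking its differential outside the complex span of $\del t_1(p)$ and $\del r(p)$. After multiplying $t$ by a small positive constant, the form
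$$
R=e^\rho\kappa-\sum_{i\leq l}dt_i\wedge Jdt_i
$$
is positive on $U\cap X$.

Take $s$ so small that $P=\{|t|\leq2s\}$ is compact in $U$, and take $\eta$ and $\mu$ as in Lemma \ref{link}. The compact sets $P\cap\del X$ and $\supp\eta$ are disjoint. Let $\chi:U\to[0,1]$ be smooth with compact support, equal to $1$ near the first set and to $0$ near the second. Apply Lemma \ref{corrugation} on $U\cap X$, with $\gamma_0=dt_1$ and with a function $\varepsilon<s$ to be chosen below. Set
$$
u=(t_1+v,t_2,\dots,t_k),\qquad\alpha=u^*\mu.
$$
As $|v|<s$, the closed form $\alpha$ is supported in $P$. So $\alpha$ and $b$ extend by zero to $X$. On $U\cap X$ we have
$$
F=A+E,\qquad A=d\rho\wedge Jd\rho+\sum_{i\leq l}du_i\wedge Jdu_i,
$$
while $F=\omega_0$ outside $\supp\chi$. Near $\supp\eta$ we have $F=\omega_0$ and $u=t$. Hence $F$ is positive, \eqref{lower} holds, and $\eta$ is in $L_2$.

Outside a compact subset of $X$, the support of $\alpha$ lies in $\{\chi=1\}$. So it suffices to estimate $\alpha$ there. By \eqref{norm} and Lemma \ref{corrugation} i), the metric $g$ of $F$ satisfies
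$$
|du_i|_g\leq1\quad\hbox{for }i\leq l,\qquad|du_i|^2_g\leq2\varepsilon^{-1}|dt_i|_R^2\quad\hbox{for }i>l.
$$
The form $A$ has rank at most $m$; when $l=3$ this is because $du_2\wedge Jdu_2=du_3\wedge Jdu_3$. By Lemma \ref{corrugation} ii), $A$ is locally bounded independently of $\varepsilon$. So \eqref{rank} and \eqref{count} give, on $\{\chi=1\}$,
$$
|\alpha|_g^2\,F^n\leq K\varepsilon^{-(k-l)}\varepsilon^{n-m}R^n\leq K\varepsilon R^n,
$$
where $K$ is a continuous function on $U\cap X$ independent of $\varepsilon$. We choose $\varepsilon$ so that the right hand side is integrable.

\smallskip
ii) Shrink $U$ to a small coordinate ball, relatively compact in $X$, on which $d\rho\neq0$. Choose $p$ and $t_1$ as above, with the level set of $\rho$ through the centre in place of $\del X$. Scale $t_1$ so that $R=e^\rho\kappa-dt_1\wedge Jdt_1$ is positive on $U$. Let $t_2=\rho-\rho(p)$, and complete $t=(t_1,t_2)$ to real coordinates $(t,y)$ centred at $p$.

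For small $s$ the set $\{|t|\leq4s\}$ is compact in $U$. Let $f$ be a smooth function on $\R^2$, supported in $\{|t|<4s\}$ and equal to $1$ on $\{|t|\leq3s\}$. Let $\mu$ and $\nu$ be forms of top degree and integral one on $\R^2$ and $\R^4$, supported in the open balls of radius $s$. Extend $\eta=\pm f(t)\,y^*\nu$ by zero, with the sign for which $\int t^*\mu\wedge\eta=1$. Then $d\eta=0$ on $\{|t|\leq3s\}$.

Apply Lemma \ref{corrugation} on $U$ with $\gamma_0=dt_1$, a constant $\varepsilon<s$, and $\chi$ supported in $\{|t|<3s\}$ and equal to $1$ on $\{|t|\leq2s\}$. Set $u=(t_1+v,t_2)$ and $\alpha=u^*\mu$. The linear homotopy from $t$ to $u$ shows that $\alpha-t^*\mu$ has a primitive supported in $\{|t|\leq2s\}$. Hence $\int\alpha\wedge\eta=1$. Moreover,
$$
F=du_1\wedge Jdu_1+du_2\wedge Jdu_2+E\qquad\hbox{on }U,
$$
and $du_2=d\rho$. This gives \eqref{lower} and $|du_i|_g\leq1$. By \eqref{rank}, $\|\alpha\|^2=O(\varepsilon)$ as $\varepsilon\to0$. Since $F=\omega_0$ on $\supp d\eta$, the norm $\|d\eta\|$ does not depend on $\varepsilon$.
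\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose pairwise disjoint open sets $U_{k,j}\subset Z$, for $1\leq k\leq n-1$ and $j\geq1$, which meet $\del X$ and are such that each compact subset of $X$ meets only finitely many of them. Lemma \ref{local}, with $N=j$, gives forms $b_{k,j}$, $\alpha_{k,j}$, $\eta_{k,j}$. Set
$$
b=\sum_{k,j}b_{k,j},\qquad\omega=d(\beta_0+b).
$$
The $(1,1)$-part of $\omega$ is the form of Lemma \ref{local} on each $U_{k,j}\cap X$, and is $\omega_0$ elsewhere. By \eqref{lower} and \eqref{norm} we have $|d\rho|\leq1$ and $|\beta_0+b|\leq2$. So $\omega$ is admissible.

If $(n,k)\neq(3,2)$, Lemma \ref{pairing} shows that $\cH^k_2$ and $\cH^{2n-k}_2$ are infinite dimensional. For the middle degree, recall that the Hodge star of any Hermitian metric acts on $(n,0)$-forms by a constant depending only on $n$. Hence every holomorphic $n$-form on $Z$ restricts to a closed and coclosed $L_2$ form on $X$. As $Z$ is Stein, $\dim\cH^n_2=\infty$.

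Finally, let $n=3$ and suppose that $\Delta\geq c^2$ on $2$-forms, with $c>0$. Then $\xi_j=d^*\Delta^{-1}\alpha_{2,j}$ satisfies $d\xi_j=\alpha_{2,j}$ and $\|\xi_j\|\leq c^{-1}\|\alpha_{2,j}\|$. Therefore
$$
1=\Big|\int_X\xi_j\wedge d\eta_{2,j}\Big|\leq\frac1{cj}
$$
for all $j$, which is absurd.
\end{proof}

\begin{cor}
The metrics of Theorems \ref{main} and \ref{volume} are not uniformly comparable to any complete $d$-bounded K\"ahler metric, for any complex structure.
\end{cor}
\begin{proof}
Comparable metrics have the same reduced $L_2$-cohomology, so this would contradict \cite[1.2.B]{G}.
\end{proof}

Without integrability there are no exceptions in low dimensions. Lemma \ref{link}, combined with the stretching of $J$ used in \cite{HT}, extends the almost K\"ahler examples of that paper to higher degrees.

\begin{prop}\label{almost}
Let $X$ be the unit ball $\Ball^n$, $n\geq2$, with $r=|z|^2-1$. There is an almost complex structure compatible with $\omega_0$ whose metric is complete, makes $\beta_0$ bounded, and has $\dim\cH^k_2=\infty$ for all $1\leq k\leq2n-1$, $k\neq n$.
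\end{prop}
\begin{proof}
Write $z=(z_1,z')$, and let $\psi$ be a smooth function on $\C^n$ equal to $|z_1|^2/|z|^2$ for $|z|\geq\frac12$. On the set $\{\frac12<|z|<1,\ 0<\psi<1\}$ consider the nowhere zero vector field $V=(i(1-\psi)z_1,-i\psi z')$. It is Hermitian orthogonal to $z$, and $JV$ is proportional to the $g_0$-gradient of $\psi$. It is annihilated by $d\rho$, $\beta_0$, $d\psi$ and by the differential of every function of $[z']\in\C\mathbb P^{n-2}$.

Let $\lambda\geq1$ be a smooth function on $X$, with $\lambda-1$ supported in this set. Multiply $g_0$ by $\lambda^{-1}$ on $\R V$ and by $\lambda$ on $\R JV$, and leave it unchanged on the orthogonal complement. The new metric is almost K\"ahler with fundamental form $\omega_0$, so it has the same volume form. The norm of a covector annihilating $V$ does not increase. Thus the metric is complete and $\beta_0$ is bounded. Moreover, $|d\psi|^2$ is divided by $\lambda$.

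Fix $1\leq k\leq n-1$ and $c\in(0,1)$, and let $t_1=\psi-c$. Choose smooth functions $t_2,\dots,t_k$ on $\C^n$ which depend only on $[z']$ near $\del X\cap\{\psi=c\}$. Since $k-1\leq2n-4$, we can arrange that Lemma \ref{link} applies at a point of this set. Take $s$ small, take $\eta$ and $\mu$ as in that lemma, and let $\alpha=t^*\mu$. Choose $\lambda$ equal to $1$ outside a small neighbourhood of $\del X\cap\{|t|\leq s\}$ which misses $\supp\eta$. In this neighbourhood $|\alpha|^2\leq C\lambda^{-1}\prod_i|dt_i|^2_{g_0}$. So $\alpha$ is in $L_2$ if $\lambda$ grows fast enough towards $\del X$ along $\supp\alpha$, and $\eta$ remains in $L_2$.

The forms $\alpha$, $\eta$ and the function $\lambda-1$ can be supported in an arbitrarily thin slab around $\{\psi=c\}$, and $\lambda-1$ arbitrarily close to $\del X$. We may therefore repeat the construction infinitely often for each $k$, in disjoint slabs and with locally finite changes of metric. Lemma \ref{pairing} concludes the proof.
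\end{proof}

\section{$L_2$-vanishing for tamed complex manifolds}
In this section $X$ is any complex manifold and $\omega=d\beta$ is admissible, with $\beta$ bounded. Write $\omega=F+\sigma+\bar\sigma$, where $\sigma$ has type $(2,0)$. We denote by $L_\theta$ the wedge product with a form $\theta$, and by $\Lambda$ the adjoint of $L_F$. Our aim is the estimate \eqref{Ek}.

We begin with surfaces. Here we use, as in the classical theory of compact complex surfaces, that the self-dual and anti self-dual parts of an exact form have the same norm.

\begin{lemma}\label{surface}
If $n=2$, then \eqref{Ek} holds for $k=0,1$, with $C=3\|\beta\|_\infty$.
\end{lemma}
\begin{proof}
The form $\omega$ is self-dual and $|\omega|^2\geq|F|^2=2$. For $f\in\Omega^0_c$, Stokes' theorem gives
$$
\|f\omega\|^2=\int_Xf^2\,d\beta\wedge\omega=-2\int_Xf\,df\wedge\beta\wedge\omega\leq2\|\beta\|_\infty\|df\|\,\|f\omega\|.
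$$
Hence $\|f\|\leq\sqrt2\,\|\beta\|_\infty\|df\|$, which is the case $k=0$.

Let $\gamma\in\Omega^1_c$ be real. Since $\gamma\wedge J\gamma\wedge\omega=|\gamma|^2\Vol$, Stokes' theorem gives
$$
\|\gamma\|\leq\|\beta\|_\infty(\|d\gamma\|+\|dJ\gamma\|).
$$
As $\int_XdJ\gamma\wedge dJ\gamma=0$, the self-dual part of $dJ\gamma$ carries half of its squared norm. This part is the sum of $\frac12(\Lambda dJ\gamma)F$ and the components of type $(2,0)$ and $(0,2)$. By integrability, $(dJ\gamma)^{2,0}=-i(d\gamma)^{2,0}$. So $\|dJ\gamma\|^2\leq\|\Lambda dJ\gamma\|^2+2\|d\gamma\|^2$, and
\begin{equation}\label{oneform}
\|\gamma\|\leq3\|\beta\|_\infty\big(\|d\gamma\|+\|\Lambda dJ\gamma\|\big).
\end{equation}
Applying this to $\chi_j\gamma$, we see that it holds for every smooth $\gamma$ in $L_2$.

Now let $\xi\in\Omega^1_c$. The manifold $X$ is not compact, since $\omega$ is exact. Exhaust it by smooth relatively compact domains $X_j$. The operator $v\mapsto\Lambda dJdv$ is elliptic and has no term of order zero. So we can solve
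$$
\Lambda dJdv_j=-\Lambda dJ\xi\quad\hbox{in }X_j,\qquad v_j=0\quad\hbox{on }\del X_j.
$$
Extend $v_j$ by zero; then $dv_j\in\cB^1$, and the estimate for $k=0$ applies to $v_j$. Since $dJdv_j$ has type $(1,1)$ and $\omega$ is closed,
$$
\|dv_j\|^2=-\int_{X_j}v_j\,dJdv_j\wedge\omega=\langle v_j,\Lambda dJ\xi\rangle\leq\sqrt2\,\|\beta\|_\infty\|dv_j\|\,\|\Lambda dJ\xi\|.
$$
Thus $v_j$ and $dv_j$ are bounded in $L_2$. Let $v$ be a weak limit of a subsequence. Then $dv\in\cB^1$ and $\Lambda dJ(\xi+dv)=0$, and $v$ is smooth by elliptic regularity. Now \eqref{oneform} gives $\|\xi+dv\|\leq3\|\beta\|_\infty\|d\xi\|$.
\end{proof}

In arbitrary dimension we work with complex forms of mixed degree. Set
$$
B=i(\bar\sigma-\sigma),\qquad d_B=e^{-B}d\,e^{B}=d+L_{dB},\qquad D=d_B-d_B^*,
$$
where $e^B$ acts by the wedge product. The form $B$ is real and the operator $D$ is elliptic. Since $d_B^2=0$, compactly supported forms satisfy
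\begin{equation}\label{D}
\|D\phi\|^2=\|d_B\phi\|^2+\|d_B^*\phi\|^2.
\end{equation}
Let $N$ and $T$ act on forms of type $(p,q)$ as multiplication by $p+q-n$ and $q-p$, respectively. Put
$$
S=i(\Lambda-L_F)+T,\qquad N_B=e^{-B}Ne^B=N+2L_B.
$$
The next lemma is a form of Cavalcanti's Hodge theory for SKT structures \cite[\S5]{C}. We include a direct proof in our setting.

\begin{lemma}\label{commute}
The operator $S$ is self-adjoint, has norm $n$, and commutes with $D$.
\end{lemma}
\begin{proof}
At a point choose an orthonormal coframe $e_1,Je_1,\dots,e_n,Je_n$. Let $\theta_j=e_j+iJe_j$ and $F_j=e_j\wedge Je_j$. The exterior algebra has an orthogonal basis of products $\phi_1\wedge\dots\wedge\phi_n$, where
$$
\phi_j\in\{1+iF_j,\ \theta_j\}\cup\{1-iF_j,\ \bar\theta_j\}.
$$
Let $W^q$ be spanned by the products with exactly $q$ factors from the second set. The operator $S$ is a sum of $n$ operators, the $j$-th of which acts on the factor $\phi_j$, by $-1$ on the first set and by $+1$ on the second. So $W^q$ is the eigenspace of $S$ for the eigenvalue $2q-n$. It remains to show that $D$ preserves the sections of each $W^q$.

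Let $\mathcal F_q$ be the sum of the bundles of forms of type $(p,q')$ with $q'\leq q$. Multiplication by $e^{iF_j}$ sends $1$ to $1+iF_j$ and fixes $\theta_j$, $\bar\theta_j$ and $F_j$. Hence $e^{iF}\mathcal F_q\subset W^0\oplus\dots\oplus W^q$, and equality holds because the ranks agree. Since $B+iF=i\omega-2i\sigma$ and $e^{-2i\sigma}\mathcal F_q=\mathcal F_q$, we get
$$
e^B(W^0\oplus\dots\oplus W^q)=e^{i\omega}\mathcal F_q.
$$
As $\omega$ is closed and $J$ is integrable, $d$ maps sections of $e^{i\omega}\mathcal F_q$ to sections of $e^{i\omega}\mathcal F_{q+1}$. So $d_B$ raises the index of $W^q$ by at most one. Since $d_B$ is real and $\overline{W^q}=W^{n-q}$, it also lowers the index by at most one. Thus $d_B=d_{-1}+d_0+d_1$, where $d_j$ maps $W^q$ to $W^{q+j}$.

Let $\tau=(-1)^q$ on $W^q$. Let $\phi\mapsto\phi^t$ reverse the order of the factors in a product of $1$-forms, so that $\phi^t=(-1)^{k(k-1)/2}\phi$ in degree $k$. The top degree part of $\phi^t\wedge\bar\psi$ is $(-i)^n\Vol$ times the pointwise Hermitian product of $\tau\phi$ and $\psi$. For $n=1$ this is checked on the four basis elements, and both sides are multiplicative on the basis above. For compactly supported forms, Stokes' theorem and $(dB)^t=-dB$ give
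$$
\int_X(d_B\phi)^t\wedge\bar\psi=-\int_X\phi^t\wedge d_B\bar\psi.
$$
This says that $d_B^*=-\tau d_B\tau$. Hence $D=d_B+\tau d_B\tau=2d_0$.
\end{proof}

Gromov's proof uses that the Laplacian commutes with $L_\omega$. The following estimate takes the place of this fact.

\begin{lemma}\label{key}
Every smooth compactly supported form $\phi$ satisfies
\begin{equation}\label{keyestimate}
|\operatorname{Re}\langle N_B\phi,\phi\rangle|\leq4n\|\beta\|_\infty\|\phi\|\,\|D\phi\|.
\end{equation}
\end{lemma}
\begin{proof}
We have $[\Lambda,L_F]=-N$, $[T,L_F]=0$, $[T,L_\sigma]=-2L_\sigma$ and $[T,L_{\bar\sigma}]=2L_{\bar\sigma}$. Therefore
$$
i[S,L_\omega]=N_B-G,\qquad G=[\Lambda,L_{\sigma+\bar\sigma}].
$$
We claim that $G$ is skew-adjoint. At a point, $\sigma+\bar\sigma$ is a sum of forms $\gamma\wedge\gamma'-J\gamma\wedge J\gamma'$, where $\gamma,\gamma'$ are real and $\gamma'$ is orthogonal to $\gamma$ and $J\gamma$. Using $[\Lambda,L_\gamma]=L_{J\gamma}^*$, we find that such a form contributes
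$$
\big(L_\gamma L^*_{J\gamma'}-L_{J\gamma'}L^*_\gamma\big)+\big(L_{J\gamma}L^*_{\gamma'}-L_{\gamma'}L^*_{J\gamma}\big)
$$
to $G$. This proves the claim, and it follows that
$$
|\operatorname{Re}\langle N_B\phi,\phi\rangle|\leq|\langle L_\omega\phi,S\phi\rangle|+|\langle L_\omega S\phi,\phi\rangle|.
$$
Now $L_\omega=d_BL_\beta+L_\beta d_B$. By \eqref{D}, compactly supported forms satisfy
$$
|\langle L_\omega\phi,\psi\rangle|\leq\|\beta\|_\infty\big(\|\phi\|\,\|D\psi\|+\|D\phi\|\,\|\psi\|\big).
$$
By Lemma \ref{commute}, $\|S\phi\|\leq n\|\phi\|$ and $\|DS\phi\|\leq n\|D\phi\|$. The estimate follows.
\end{proof}

\begin{theorem}\label{vanishing}
Let $\omega$ be an admissible form on a complex manifold of dimension $n$. Assume that $n\leq2$ or that $\sup|\omega|_g<\infty$. Then $\Delta$ has a positive lower bound on $k$-forms for every $k\neq n$. In particular, $\cH^k_2=\{0\}$ for $k\neq n$.
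\end{theorem}
\begin{proof}
By Lemma \ref{gap} it suffices to prove \eqref{Ek} for $k\leq n-1$. The case $n=2$ is Lemma \ref{surface}, and for $n=1$ the form $\omega=F$ is bounded. So assume that $\omega$ is bounded. Then $e^{\pm B}$ and $N_B$ are bounded operators on $L_2$. Using the cut-off functions $\chi_j$, we see that \eqref{keyestimate} holds for every smooth $\phi$ such that $\phi$ and $D\phi$ are in $L_2$.

Let $\cB$ be the complexification of $\bigoplus_j\cB^j$. Then $e^{-B}\cB$ is the closure of the image of $d_B$ on compactly supported forms. Given $\xi\in\Omega^k_c$, choose $\zeta\in\cB$ so that
$$
\phi=e^{-B}(\xi+\zeta)
$$
is orthogonal to $e^{-B}\cB$. Then $d_B^*\phi=0$ and $d_B\phi=e^{-B}d\xi$ as distributions. So $D\phi=e^{-B}d\xi$, and $\phi$ is smooth.

The operator $N$ preserves $\cB$, and $N\xi=(k-n)\xi$. Hence $N_B\phi-(k-n)\phi$ lies in $e^{-B}\cB$, and
$$
\langle N_B\phi,\phi\rangle=(k-n)\|\phi\|^2.
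$$
Now \eqref{keyestimate} gives $\|\phi\|\leq4n\|\beta\|_\infty\|e^{-B}d\xi\|$. We conclude that
$$
\dist(\xi,\cB^k)\leq\|e^B\phi\|\leq4n\|\beta\|_\infty\|e^B\|\,\|e^{-B}\|\,\|d\xi\|,
$$
which is \eqref{Ek}.
\end{proof}

\begin{cor}
Fix $n\geq1$ and $0\leq k\leq2n$ with $k\neq n$.
\begin{itemize}
\item[i)] The Laplacian on $k$-forms has a positive lower bound for every admissible form on every complex manifold of dimension $n$ if and only if $n\leq2$.
\item[ii)] Suppose that $(n,k)\neq(3,2),(3,4)$. Then $\cH^k_2=\{0\}$ for every such form if and only if $n\leq2$.
\end{itemize}
\end{cor}
\begin{proof}
Combine Theorems \ref{main}, \ref{volume} and \ref{vanishing}.
\end{proof}

\begin{rem}
The form $\omega$ is bounded whenever it is lifted, together with $J$, from a compact quotient. So Theorem \ref{vanishing} applies to the universal covers of the Hermitian-symplectic hyperbolic manifolds of \cite{Kh}. By \cite{HT} and Proposition \ref{almost}, both cases of the theorem need $J$ to be integrable when $n\geq2$.
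\end{rem}

Under the hypotheses of Theorem \ref{vanishing}, Gromov's theorem no longer obstructs the existence of a comparable K\"ahler metric. Such a metric may still fail to exist.

\begin{prop}\label{question}
Let $n\geq2$ and $0<\epsilon\leq\frac12$. On $X=\Ball^1\times\Ball^{n-1}$ there is an admissible form $\omega$ with $|\omega-\omega^{1,1}|_g\leq2\epsilon$ whose metric $g$ is not uniformly comparable to any K\"ahler metric on the complex manifold $X$.
\end{prop}
\begin{proof}
Let $z$ and $w$ be the coordinates on the two factors. Put
$$
\rho_1=-\log(1-|z|^2),\quad\rho_2=-\log(1-|w|^2),\quad\beta_i=Jd\rho_i,\quad\omega_i=d\beta_i.
$$
By \eqref{omega0}, $\omega_i$ defines a complete metric on the $i$-th factor in which $|d\rho_i|=|\beta_i|\leq1$. Let $f=\epsilon^2(1-|w|^2)$ and
$$
\omega=d(f\beta_1+\beta_2)=f\omega_1+\omega_2-f\,d\rho_2\wedge\beta_1.
$$
The metric $h$ of $f\omega_1+\omega_2$ is a warped product of complete metrics, so it is complete. We have
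$$
|f\,d\rho_2\wedge\beta_1|_h\leq\sqrt f\leq\epsilon,\qquad|f\beta_1+\beta_2|_h^2\leq f+1\leq2.
$$
Hence $(1-\epsilon)h\leq g\leq(1+\epsilon)h$, the form $\omega$ is admissible, and $|\omega-\omega^{1,1}|_g\leq2\epsilon$.

Suppose that a K\"ahler form lies between $K^{-1}(f\omega_1+\omega_2)$ and $K(f\omega_1+\omega_2)$ for a constant $K$. As $X$ is convex, it equals $dJd\varphi$ for a smooth plurisubharmonic function $\varphi$. For $0<a<1$ the average
$$
m_a(w)=\frac1{2\pi}\int_0^{2\pi}\varphi(ae^{i\vartheta},w)\,d\vartheta
$$
is plurisubharmonic in $w$. For fixed $w$, the function $\varphi-K^{-1}f\rho_1$ is subharmonic in $z$, and $\varphi-Kf\rho_1$ is superharmonic. The mean value inequalities give
$$
K^{-1}f(w)\rho_1(a)\leq m_a(w)-\varphi(0,w)\leq Kf(w)\rho_1(a).
$$
For $0<s<1$, the maximum principle for $m_a$ on $\{|w|\leq s\}$ now yields
$$
\varphi(0,0)+K^{-1}\epsilon^2\rho_1(a)\leq\max_{|w|=s}\varphi(0,w)+K\epsilon^2(1-s^2)\rho_1(a).
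$$
Divide by $\rho_1(a)$ and let $a\to1$. We obtain $K^{-2}\leq1-s^2$, which is false for $s$ close to $1$.
\end{proof}

\end{document}
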